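\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On the critical dimension of removable asymptotic singularities of minimal graphs over hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be an entire solution of the minimal graph equation in $\Hy^n$ which attains continuous boundary data outside a compact set $E\subset\pinf\Hy^n$. Bonorino and Ripoll proved that, if $E$ is finite, the data are attained on $E$ too. We ask how large $E$ may be, with no assumption on the growth of $u$.

In $\Hy^2$ we find the exact threshold,
$$\alpha=\frac{\log 2}{\log(1+\sqrt2)}=0.786\ldots$$
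Every compact set of Assouad dimension less than $\alpha$ is removable, and some Ahlfors regular Cantor set of dimension $\alpha$ is not. The main step is a sharp inequality which shows that the asymptotic boundary of a perimeter minimizing set in $\Hy^2$ has positive $\alpha$-dimensional Hausdorff measure. In particular, the exponent found by Pastawski and Preskill in holography is optimal.

In every dimension we prove that the critical Hausdorff dimension for removability lies strictly between $n-2$ and $n-1$, with explicit bounds on both sides.
\end{abstract}

\section{Introduction}

Let $\Hy^n$, $n\ge2$, be the hyperbolic space of curvature $-1$, let $\pinf\Hy^n$ be its sphere at infinity and let $\bar\Hy^n=\Hy^n\cup\pinf\Hy^n$. By an \emph{entire solution} we mean a smooth function on $\Hy^n$ satisfying
\begin{equation}\label{min}
\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0 .
\end{equation}
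Each $\varphi\in C^0(\pinf\Hy^n)$ is the boundary value of exactly one entire solution $u_\varphi\in C^0(\bar\Hy^n)$; see \cite{NR} for $n=2$ and \cite{RT} for all $n$.

This paper is about how much of the boundary condition can be dropped without losing uniqueness. A compact set $E\subset\pinf\Hy^n$ is called \emph{removable} if, for every $\varphi\in C^0(\pinf\Hy^n)$, the only entire solution such that
\begin{equation}\label{bc}
\lim_{p\to\xi}u(p)=\varphi(\xi)\qquad\text{for all }\xi\in\pinf\Hy^n\setminus E
\end{equation}
is $u_\varphi$. For the Laplace equation not even a point is removable, as the Poisson kernel shows. L. Bonorino and J. Ripoll \cite{BR} discovered that finite sets are removable for \eqref{min} and for a class of related equations. Their theorem was extended to prescribed mean curvature equations, again for finite sets, in \cite{BCKRT}.

For bounded solutions every compact set of measure zero is removable (Lemma \ref{bounded} below). For arbitrary solutions we shall see that the answer is quite different. In the plane it is governed by the number
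$$\alpha=\frac{\log 2}{\log(1+\sqrt2)}=0.786\ldots$$
Recall that the Assouad dimension of a subset $E$ of the circle is the infimum of the numbers $s$ with the following property: for some $C$ and all $0<r<R$, the part of $E$ in any arc of length $R$ can be covered by $C(R/r)^s$ arcs of length $r$. Our main result is:

\begin{theorem}\label{plane}
A compact set $E\subset\pinf\Hy^2$ is removable if its Assouad dimension is less than $\alpha$ or, more generally, if it is a countable union of sets of Assouad dimension less than $\alpha$. The bound is sharp: there is a non removable Cantor set whose Assouad and Hausdorff dimensions are both equal to $\alpha$.
\end{theorem}

A compact set is Ahlfors regular of dimension $s$ if it carries a measure which gives mass comparable to $r^s$ to the small balls of radius $r$ centered on it. Both of its dimensions are then equal to $s$. The Cantor set of Theorem \ref{plane} is of this kind, so we have:

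\begin{corollary}
The least dimension of a non removable Ahlfors regular subset of $\pinf\Hy^2$ is $\alpha$. In particular, the self-similar central Cantor sets of ratio less than $\sqrt2-1$, among them the middle third set, are removable.
\end{corollary}

The exponent comes from the sets on which sequences of solutions diverge. A set $P$ of locally finite perimeter is \emph{minimizing} if no modification in a compact set decreases its perimeter. We write $\pinf P$ for the set of points of $\pinf\Hy^n$ all of whose neighborhoods meet $P$ in positive volume. In the upper half-plane model we prove:

\begin{theorem}\label{content}
If $P\subset\Hy^2$ is a minimizing set of positive area, then $\mathcal H^\alpha(\pinf P)>0$. More precisely, suppose that the geodesic with endpoints $x_0<x_1$ is part of $\partial P$ and that $P$ lies immediately below it. Then
$$\sum_i|I_i|^\alpha\ge(x_1-x_0)^\alpha$$
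for every countable cover of $\pinf P\cap[x_0,x_1]$ by intervals $I_i$.
\end{theorem}

The number $\alpha$ appears in the work of F. Pastawski and J. Preskill \cite{PP} on holographic codes. They observed that the minimizing region spanned by an interval stays connected when one repeatedly removes central gaps, keeping two pieces of relative length $\sqrt2-1$. This gives an upper bound for the size of the smallest boundary set whose region contains a given point; see \cite{BN} for variants. Theorem \ref{content} gives the matching lower bound, for arbitrary configurations. We know of no earlier proof of it.

In arbitrary dimension, a different method gives a criterion in terms of Hausdorff dimension. Put
$$s_n=\frac{n-3+\sqrt{(n-1)^2+4}}{2},\qquad\text{so that}\quad n-2<s_n<n-1 .$$

\begin{theorem}\label{space}
Every compact set $E\subset\pinf\Hy^n$ of Hausdorff dimension less than $s_n$ is removable.
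\end{theorem}

Thus one may remove a whole hypersurface of the sphere at infinity. Our last result provides non removable sets of measure zero. Let $\rho_n\in(0,1/2)$ be the root of
$$\rho^2=1-2\rho\quad(n=2),\qquad\qquad 2\rho^{2-n}=1+(1-2\rho)^{2-n}\quad(n\ge3),$$
and let $\alpha_n=\log2/\log(1/\rho_n)$. Then $\alpha_n<1$ and $\alpha_2=\alpha$.

\begin{theorem}\label{example}
There is an Ahlfors regular Cantor set $K\subset\R$ of dimension $\alpha_n$ with the following property. Identify $\pinf\Hy^n$ with $\R^{n-1}\cup\{\infty\}$, and let $E=K$ if $n=2$ and $E=(K\times\R^{n-2})\cup\{\infty\}$ if $n\ge3$. Then there is a positive entire solution of \eqref{min} which tends to $0$ at every point of $\pinf\Hy^n\setminus E$.
\end{theorem}

Consequently, the infimum of the Hausdorff dimensions of the non removable sets lies in $[s_n,\,n-2+\alpha_n]$. This interval is $[0.618\ldots,0.786\ldots]$ for $n=2$ and $[\sqrt2,1.720\ldots]$ for $n=3$. We do not determine the infimum. In particular, although Theorem \ref{content} is a sharp statement about Hausdorff measure, we do not know whether Hausdorff dimension can replace Assouad dimension in the first part of Theorem \ref{plane}.

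As in \cite{BR}, Scherk type barriers control a solution away from $E$. The passage from diverging solutions to minimizing sets follows the classical theories of functions of least gradient and of Miranda's generalized solutions \cite{BDG,G}. The construction in Theorem \ref{example} adapts an idea of P. Collin and H. Rosenberg \cite{CR}, who enlarge the domain of a solution by attaching almost critical ideal quadrilaterals. It uses flux arguments of Jenkins--Serrin type \cite{JS,MRR}. The main new ingredients are an inequality for systems of intervals (Lemma \ref{slide}) and the vector field \eqref{V}.

\section{Proof of the theorems}

We use the model $\Hy^n=\R^{n-1}\times(0,\infty)$, with last coordinate $z$. Gradients, volumes and the balls $B_r(p)$ are hyperbolic. We write $W=\sqrt{1+|\nabla u|^2}$ and $Tu=\nabla u/W$. A \emph{half-space} is a component of the complement of a totally geodesic hypersurface, for instance a Euclidean half-ball centered on $\{z=0\}$. Besides the comparison principle, we need three standard facts.

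\begin{itemize}
\item[(G)] There is a continuous increasing function $G$ such that $|\nabla u(p)|\le G(u(p))$ for every nonnegative solution in $B_1(p)$; see \cite{S}. Hence locally bounded families of solutions have locally bounded derivatives of all orders.

\item[(D)] There is $c=c(n)>0$ such that, for every entire solution $u$, every $p$ and every $r\le1$, the set $B_r(p)\cap\{u>u(p)-1\}$ has volume at least $cr^n$. This follows from the lower volume density estimate for minimizing sets \cite{G}, applied to the subgraph of $u$ in $\Hy^n\times\R$ at the point $(p,u(p))$.

\item[(R)] Up to a null set, a minimizing set in a Riemannian surface is an open set bounded by a locally finite family of disjoint geodesics without endpoints in the surface. It lies on exactly one side of each of them.
\end{itemize}

The first lemma is the Scherk barrier of \cite{RT,BR}. For a half-space $D$ and $p\in D$, let
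$$S_D(p)=\int_{\operatorname{dist}(p,\partial D)}^\infty\frac{dt}{\sqrt{\cosh^{2n-2}t-1}} .$$

\begin{lemma}\label{barrier}
If $u$ is an entire solution and $\limsup u\le0$ at every point of the closed set $\pinf D$, then $u\le S_D$ in $D$.
\end{lemma}

\begin{proof}
The function $S_D$ is positive, solves \eqref{min} and tends to $+\infty$ on $\partial D$. For $\varepsilon>0$ the set $\{u>S_D+\varepsilon\}$ is therefore relatively compact in $D$. By the comparison principle it is empty.
\end{proof}

\begin{lemma}\label{bounded}
Let $E\subset\pinf\Hy^n$ be a compact set of measure zero and let $u$ be an entire solution satisfying \eqref{bc}. If $u$ is bounded near a point $\xi\in E$, then $u(p)\to\varphi(\xi)$ as $p\to\xi$.
\end{lemma}

\begin{proof}
Let $D$ be a half-space with $\xi\in\operatorname{int}\pinf D$, so small that $u$ is bounded in the $2$-neighborhood of $D$. By (G) and Schauder estimates, $|\nabla^2u|\le k$ in $D$ for some $k>0$. Equation \eqref{min} reads $\Delta u=\nabla^2u(\nabla u,\nabla u)/W^2$. Hence $|\Delta u|\le k|\nabla u|^2$, and $v=e^{ku}$ is bounded and subharmonic in $D$.

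Since $E$ is null, there is a positive harmonic function $h$ on $\Hy^n$ which tends to $+\infty$ at every point of $E$: add the harmonic measures of open neighborhoods of $E$ whose measures are summable. Let $h_0$ be the harmonic measure of $\pinf\Hy^n\setminus\pinf D$, which equals $1/2$ on $\partial D$. If $m$ is the maximum of $\varphi$ on $\pinf D$, the maximum principle gives
$$v\le e^{km}+\varepsilon h+2h_0\sup_Dv\qquad\text{in }D$$
for every $\varepsilon>0$. Letting $\varepsilon\to0$ we get $\limsup_{p\to\xi}u\le m$. Now shrink $D$, and repeat the argument for $-u$.
\end{proof}

Let $X$ be a measurable vector field with $|X|\le1$ and $\dv X=0$ in the sense of distributions. By smooth approximation,
\begin{equation}\label{easy}
-\int f\langle X,\nabla\psi\rangle\le\int\psi\,|Df|\qquad\text{for }f\in BV_{\rm loc},\quad 0\le\psi\in C^1_c .
\end{equation}
We say that $X$ \emph{calibrates} $P$ if equality holds for $f=1_P$ and all $\psi$. Such a set is minimizing. Indeed, if $P'$ differs from $P$ in a compact set near which $\psi=1$, then the left side of \eqref{easy} is the same for $1_P$ and $1_{P'}$.

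\begin{lemma}\label{limit}
Let $u_j$ be entire solutions, let $N_j\to\infty$ and put $w_j=\min\{1,u_j^+/N_j\}$. Along a subsequence, $w_j\to w$ in $L^1_{\rm loc}$ and $Tu_j\to X$ weakly$^*$, and $X$ calibrates $\{w>t\}$ for almost every $t\in(0,1)$.
\end{lemma}

\begin{proof}
Since $|\nabla u|-|\nabla u|^2/W\le1$, we have $|\nabla w_j|\le\langle Tu_j,\nabla w_j\rangle+1/N_j$. By \eqref{min},
$$\int\psi|\nabla w_j|\le-\int w_j\langle Tu_j,\nabla\psi\rangle+\frac1{N_j}\int\psi\qquad\text{for }0\le\psi\in C^1_c .$$
Thus $(w_j)$ is bounded in $BV_{\rm loc}$, and the subsequence exists. In the limit $|X|\le1$, $\dv X=0$ and $\int\psi|Dw|\le-\int w\langle X,\nabla\psi\rangle$. By the coarea formula,
$$\int_0^1\Big(\int\psi\,|D1_{\{w>t\}}|+\int_{\{w>t\}}\langle X,\nabla\psi\rangle\Big)dt\le0 .$$
The integrand is nonnegative by \eqref{easy}, so it vanishes for almost every $t$. We conclude by letting $\psi$ run through a countable dense family.
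\end{proof}

\subsection{Proof of Theorem \ref{plane}}

The sharpness is the case $n=2$ of Theorem \ref{example}. Here we deduce the removability from Theorem \ref{content}. Both of these theorems are proved below, independently of the present subsection.

Taking closures, which does not change the Assouad dimension, write $E=\bigcup E_i$ with each $E_i$ compact and of Assouad dimension less than $\alpha$. Then $E$ is null, and we may assume $E\subset\R$. Let $u$ satisfy \eqref{bc}, and let $E'\subset E$ be the compact set of points near which $u$ is unbounded. By Lemma \ref{bounded}, $u$ attains the values $\varphi$ outside $E'$. We have to prove that $E'$ is empty.

Suppose that it is not. By Baire's theorem there are an open interval $J$ and an index $i$ such that $\emptyset\ne E'\cap J\subset E_i$. Choose points $p_j=(x_j,z_j)$ converging to a point of $E'\cap J$ with $|u(p_j)|\to\infty$. Passing to a subsequence, changing the sign of $u$ and adding a constant, we may assume that $u(p_j)\to+\infty$ and $\varphi\le0$. Put
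$$u_j(x,z)=u(x_j+z_jx,\,z_jz),\qquad F_j=(E'-x_j)/z_j .$$
The $u_j$ are entire solutions. Along a subsequence, $F_j$ converges in the sense of Kuratowski to a closed set $F\subset\R$, possibly empty.

For fixed $R$ and large $j$, the set $F_j\cap[-R,R]$ is contained in $(E_i-x_j)/z_j$. So, for every $r<R$, it is covered by $C(R/r)^s$ closed intervals of length $r$, where $s<\alpha$ and $C$ depend only on $E_i$. The same bound holds for $F\cap(-R,R)$. Therefore $\mathcal H^\alpha(F)=0$.

Apply Lemma \ref{limit} with $N_j=u(p_j)-1$, and choose $t\in(0,1)$ for which $P=\{w>t\}$ is minimizing. By (D), $w_j=1$ on a subset of $B_1((0,1))$ of area at least $c$. Hence $P$ has positive area. On the other hand, let $I$ be a compact interval disjoint from $F$, and let $D$ be the half-disc over $I$. For large $j$ the interval $I$ misses $F_j$, so $u_j\le S_D$ in $D$ by Lemma \ref{barrier}. It follows that $w=0$ in $D$. Thus $\pinf P\subset F\cup\{\infty\}$, which contradicts Theorem \ref{content}. \qed

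\subsection{Proof of Theorem \ref{content}}

Consider $N$ disjoint intervals of the line. Let $a_1,\dots,a_N>0$ be their lengths, from left to right, and let $g_1,\dots,g_{N-1}>0$ be the lengths of the gaps between them. A \emph{block} is a family of consecutive intervals. We say that the system is \emph{spread} if all its blocks satisfy
\begin{equation}\label{spread}
\Big(\sum_{k=i}^ja_k+\sum_{k=i}^{j-1}g_k\Big)^\alpha\ge\sum_{k=i}^ja_k^\alpha\qquad(1\le i<j\le N).
\end{equation}

\begin{lemma}\label{slide}
Every spread system satisfies
\begin{equation}\label{prod}
\Big(\sum_{k=1}^Na_k^\alpha\Big)^{1/\alpha}\ \prod_{k=1}^{N-1}g_k\ \ge\ \prod_{k=1}^Na_k .
\end{equation}
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. Let $N=2$ and $\gamma=1/\alpha>1$. By scaling we may take $a_1=t^\gamma$ and $a_2=(1-t)^\gamma$. Then \eqref{spread} says that $g_1\ge1-a_1-a_2$. So it is enough to prove that $1-a_1-a_2\ge a_1a_2$, that is,
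$$f(t):=(1+t^\gamma)\big(1+(1-t)^\gamma\big)\le2 .$$
By symmetry we may assume $t\le1/2$. Since $2^{-\gamma}=\sqrt2-1$, we have $f(0)=f(1/2)=2$. Logarithmic differentiation shows that $f'$ has the sign of
$$m(t)=(1-t)+(1-t)^{1-\gamma}-t-t^{1-\gamma}.$$
Now $m(1/2)=0$, and
$$m''(t)=\gamma(\gamma-1)\big((1-t)^{-\gamma-1}-t^{-\gamma-1}\big)<0\qquad\text{on }(0,1/2).$$
Hence, if $m(t_0)\ge0$, then $m\ge0$ on $[t_0,1/2]$. So $f$ cannot decrease after it has started to increase, and its maximum on $[0,1/2]$ is attained at an endpoint.

Let now $N\ge3$, and assume the lemma for fewer intervals. Fix the $a_k$. The gap vectors satisfying \eqref{spread} form a closed set. On this set each $g_k$ has a positive lower bound, by \eqref{spread} with $j=i+1$. Hence $\prod g_k$ attains its minimum there, and it suffices to prove \eqref{prod} at a minimum point.

At such a point, equality holds in \eqref{spread} for some block $\mathcal B$ with at least $2$ and at most $N-1$ intervals. Indeed, suppose not. For small $\varepsilon$ the two vectors $(g_1\pm\varepsilon,g_2\mp\varepsilon,g_3,\dots)$ would then satisfy \eqref{spread}, because the condition for the full block is unchanged. One of them would have a smaller product, by the strict concavity of the logarithm.

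Let $a$ be the length of the convex hull of $\mathcal B$, so that $a^\alpha=\sum_{\mathcal B}a_k^\alpha$. The block $\mathcal B$ is a spread system. So is the system obtained on replacing $\mathcal B$ by its convex hull, because each of its conditions \eqref{spread} is one of the original conditions. The induction hypothesis, applied to these two systems, gives
$$a\prod_{\text{gaps of }\mathcal B}g_k\ge\prod_{\mathcal B}a_k,\qquad
\Big(\sum_{k=1}^Na_k^\alpha\Big)^{1/\alpha}\prod_{\text{other gaps}}g_k\ge a\prod_{\text{other intervals}}a_k .$$
The product of these inequalities is \eqref{prod}.
\end{proof}

We now prove the theorem, using the representative of $P$ given by (R). If $\partial P$ is empty, then $P=\Hy^2$ and there is nothing to prove. Otherwise an isometry reduces the first assertion to the second one, and we may take $[x_0,x_1]=[0,1]$.

Let $Q$ be the component of $P$ lying immediately below the geodesic over $[0,1]$. It is obtained from the half-disc over $[0,1]$ by removing disjoint closed half-discs, so it is convex. The set $F=\pinf Q$ is the complement in $[0,1]$ of the open bases of the removed half-discs.

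Call a \emph{covering system} any system of closed intervals, possibly reduced to points, obtained by deleting from $[0,1]$ finitely many components of $[0,1]\setminus F$. We claim that every covering system satisfies
\begin{equation}\label{cut}
\prod_{k=1}^{N-1}g_k\le\prod_{k=1}^Na_k .
\end{equation}
The geodesics over $[0,1]$ and over the $N-1$ gaps are $N$ sides of $Q$. For small $h$, take on each of them the two points of height $h$. These $2N$ points are the vertices of a compact convex polygon contained in $\bar Q$. It has $N$ edges on $\partial P$, and $N$ other edges, one above each interval of the system. Removing the polygon from $P$ cannot decrease the perimeter. So the total length of the first $N$ edges is at most that of the other $N$. Two points of height $h$ at Euclidean distance $\ell$ are at hyperbolic distance
$$2\log\big(\ell+\sqrt{\ell^2+4h^2}\big)-2\log(2h).$$
The terms $\log(2h)$ cancel in the comparison. Exponentiating and letting $h\to0$, we obtain \eqref{cut}. In particular, all the $a_k$ are positive.

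Consider a cover of $F$ by intervals $I_i$. Enlarging them slightly and using compactness, we may assume that they are open and finite in number. Merge those which overlap, discard those which miss $F$, and shrink each remaining one to the convex hull of its intersection with $F$. Since $t^\alpha$ is subadditive, this yields a covering system without increasing $\sum|I_i|^\alpha$.

Among the finitely many covering systems obtained from this one by replacing blocks by their convex hulls, choose one for which $\sum a_k^\alpha$ is least. By this choice it is spread. Comparing \eqref{prod} with \eqref{cut}, we conclude that
$$\sum_i|I_i|^\alpha\ge\sum_ka_k^\alpha\ge1 .$$
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{space}}

Choose $s$ with $\max\{n-2,\dim_HE\}<s<s_n$, and put $\kappa=n-1-s>0$. We may assume that $E\subset\R^{n-1}$. Let $u$ satisfy \eqref{bc}. By Lemma \ref{bounded} it is enough to show that $u$ is bounded. Adding constants and changing signs, we see that it suffices to prove that $\varphi<0$ implies $u\le0$.

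We first construct a vector field whose divergence is negative where $u>0$. Let $e=\nabla\log z$. This is a unit field, and $\nabla_ve=\langle v,e\rangle e-v$. Put $q=\langle\nabla u,e\rangle$ and
$$Y=z^se,\qquad Z=WY-\langle Y,\nabla u\rangle\,Tu .$$
Then $\nabla_vY=z^s\big((s+1)\langle v,e\rangle e-v\big)$ and $\dv Y=-\kappa z^s$. From \eqref{min} and the identity $\langle\nabla W,Y\rangle=\nabla^2u(Tu,Y)$ we get
\begin{align*}
\dv Z&=W\dv Y-\langle\nabla_{Tu}Y,\nabla u\rangle
=\frac{z^s}{W}\big(-\kappa+(1-\kappa)|\nabla u|^2-(s+1)q^2\big).
\end{align*}
We also have $\langle Z,\nabla u\rangle=z^sq/W$. Define
$$b=\frac{2\kappa(s+1)}s,\qquad
\mu=\frac{\kappa^2(s+1)}{s^2}-(1-\kappa)=\frac{n-1}{s^2}\big(n-1+(n-3)s-s^2\big).$$
The condition $s<s_n$ says exactly that $\mu>0$. Fix $0<\varepsilon\le b/2$ with $b\varepsilon/s\le\mu/2$, and let
$$\beta(t)=(t^+)^3\exp(-\varepsilon t),\qquad B(t)=\int_0^t\beta,\qquad \zeta=\frac{\beta'+b\beta+\kappa bB}{s}.$$
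These functions are bounded and of class $C^1$, and they vanish for $t\le0$. For $t>0$,
\begin{equation}\label{beta}
\beta''+b\beta'=\big(6t+(3b-6\varepsilon)t^2+(\varepsilon^2-b\varepsilon)t^3\big)\exp(-\varepsilon t)\ge-b\varepsilon\beta .
\end{equation}
Consider the field
\begin{equation}\label{V}
V=\beta(u)Z-\zeta(u)\,z^s\,Tu+bB(u)Y .
\end{equation}
Omitting the argument $u$, we compute
\begin{align*}
Wz^{-s}\dv V
&=\beta\big(-\kappa+(1-\kappa)|\nabla u|^2-(s+1)q^2\big)+\beta'q\\
&\qquad-\zeta'|\nabla u|^2-s\zeta q+b\beta Wq-\kappa bBW\\
&=\beta\big(-\kappa+(1-\kappa)|\nabla u|^2-(s+1)q^2+b(W-1)q\big)\\
&\qquad-\frac{\beta''+b\beta'+\kappa b\beta}{s}\,|\nabla u|^2-\kappa bB\,(W+q).
\end{align*}
The last term is nonpositive, because $|q|\le W$. Since $0\le W-1\le|\nabla u|$,
$$b(W-1)q-(s+1)q^2\le\frac{b^2|\nabla u|^2}{4(s+1)}=\frac{\kappa^2(s+1)}{s^2}|\nabla u|^2 .$$
Using \eqref{beta} and $\kappa b/s=2\kappa^2(s+1)/s^2$, we find that $Wz^{-s}\dv V\le-\beta\,(\kappa+\mu|\nabla u|^2/2)$. Therefore, with $\delta=\min\{\kappa,\mu/2\}$,
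\begin{equation}\label{divV}
\dv V\le-\delta z^s\beta(u)W,\qquad |V|\le Cz^s\big(1+\beta(u)W\big).
\end{equation}

Next we show that the measure $d\nu=(1+\beta(u)W)\,d\mathrm{vol}$ has uniformly bounded mass on unit balls, whatever the growth of $u$. Test \eqref{min} with $\psi\min\{1,(u-j)^+\}$, where $\psi$ is a standard cutoff function equal to $1$ on $B_1(p)$. This bounds the integral of $|\nabla u|^2/W$ over $B_1(p)\cap\{j\le u\le j+1\}$ by a constant independent of $p$ and $j$. The assertion follows, since $W\le1+|\nabla u|^2/W$ and $\sum_j\max_{[j,j+1]}\beta<\infty$.

Finally, cover $E$ by finitely many open balls of $\R^{n-1}$, with centers $x_i$ and radii $r_i$. Let $H_i(r)$ be the Euclidean half-ball of center $(x_i,0)$ and radius $r$. Choose smooth functions $0\le\chi_i\le1$ which vanish on $H_i(r_i)$, equal $1$ outside $H_i(2r_i)$, and have hyperbolic gradient $|\nabla\chi_i|\le Cz/r_i$. On a unit ball $z$ varies by a bounded factor, and the $1$-neighborhood of $H_i(2r_i)$ lies in $H_i(6r_i)$. Hence
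$$\int|\nabla\chi_i|\,z^s\,d\nu\le\frac C{r_i}\int_{H_i(6r_i)}z^{s+1}\,d\mathrm{vol}
\le Cr_i^{n-2}\int_0^{6r_i}z^{s+1-n}\,dz\le Cr_i^s,$$
where we used $s>n-2$.

Let $\chi=\prod\chi_i$. As $\varphi<0$, the field $V$ vanishes near every point of $\pinf\Hy^n\setminus E$. So $\chi V$ has compact support, and \eqref{divV} gives
$$\delta\int\chi\,z^s\beta(u)W\le\int\langle\nabla\chi,V\rangle\le C\sum_ir_i^s .$$
Since $\mathcal H^s(E)=0$, we can let $\sum r_i^s\to0$. Then $\chi$ is eventually equal to $1$ on any given compact set. It follows that $\beta(u)=0$, that is, $u\le0$. \qed

\subsection{Proof of Theorem \ref{example}}

Put $d=n-2$ and write the points of $\Hy^n$ as $(x,y,z)$, with $x\in\R$ and $y\in\R^d$. We identify the sets which are invariant under translations in $y$ with subsets of the half-plane $\{(x,z):z>0\}$. Area per unit volume in $y$ then becomes length for the metric
$$z^{2-2n}(dx^2+dz^2).$$
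In this subsection, lengths of curves refer to this metric. An invariant minimizing set is minimizing for it. Indeed, a shorter competitor, used for $|y|<R$, would gain area of order $R^d$ at a lateral cost $O(R^{d-1})$.

By Clairaut's relation, the geodesics of this metric are the vertical lines and the \emph{arches}
$$\frac{dx}{dz}=\pm\frac{(z/H)^{n-1}}{\sqrt{1-(z/H)^{2n-2}}},\qquad 0<z\le H .$$
An arch of height $H$ is the graph of a concave function on an interval of length $\omega H$, where $\omega=2\int_0^1t^{n-1}(1-t^{2n-2})^{-1/2}dt$. There is exactly one arch over each compact interval $I$, and we denote by $D_I$ the closed region below it. The part above height $h$ of the arch over an interval of length $\ell$ has length
$$2\int_h^H\frac{z^{1-n}\,dz}{\sqrt{1-(z/H)^{2n-2}}}=\lambda(h)+\Lambda(\ell)+o(1)\qquad(h\to0),$$
where
\begin{align*}
\lambda(h)&=-2\log h,&\Lambda(\ell)&=2\log\ell&&\text{if }d=0,\\
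\lambda(h)&=2h^{-d}/d,&\Lambda(\ell)&=-\omega^{d+1}\ell^{-d}/d&&\text{if }d\ge1 .
\end{align*}
These are the familiar strip formulas of holography. For $d\ge1$ they follow by integrating
$$\Big(t^{-d}\sqrt{1-t^{2d+2}}\Big)'=-\frac{d\,t^{-d-1}+t^{d+1}}{\sqrt{1-t^{2d+2}}}.$$

A geodesic ending at $x_0\in\R$ satisfies $|x-x_0|=O(z^n)$ near that point. So the horizontal segment at height $h$ between two such geodesics has length $O(h)$, while the geodesics themselves have infinite length. This has the following consequence.

\begin{itemize}
\item[($*$)] If a minimizing set has finitely many boundary curves, no two of them have a common endpoint in $\R$.
\end{itemize}
Otherwise, adding or removing a long piece of the cusp between two adjacent curves would shorten the boundary.

For a finite union $A\subset\R$ of disjoint compact intervals, define
$$U_A=\sup\{u_f:\ 0\le f\in C_c(\operatorname{int}A\times\R^d)\},\qquad P_A=\{U_A=+\infty\}.$$
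The function $U_A$ is positive, does not depend on $y$, and increases with $A$. It is the limit of an increasing sequence $v_j=u_{f_j}$, where $f_j\ge j$ on compact sets exhausting $\operatorname{int}A\times\R^d$. It has the following properties.

\begin{itemize}
\item[(a)] If $D$ is a half-space and $\pinf D$ misses $\operatorname{int}A\times\R^d$, then $U_A\le S_D$ in $D$. Moreover, $P_A$ contains the open Euclidean half-disc over each component of $A$.

\item[(b)] $P_A$ is closed, $U_A$ solves \eqref{min} outside $P_A$, and $P_A$ is calibrated by a field which equals $TU_A$ outside $P_A$. Moreover, $P_A$ is the closure of its representative given by (R).
\end{itemize}

Property (a) is Lemma \ref{barrier}, applied to $v_j$ and to $j-v_j$. As for (b), the estimate (G) shows that $\{U_A<\infty\}$ is open and that $v_j\to U_A$ smoothly there. Letting first $j\to\infty$ and then $N\to\infty$, we have $\min\{1,v_j/N\}\to1_{P_A}$ in $L^1_{\rm loc}$. Lemma \ref{limit}, applied to a diagonal sequence, provides the calibration. Finally, (D) shows that $P_A\cap B_r(p)$ has volume at least $cr^n$ for all $p\in P_A$ and $r\le1$. This gives the last assertion.

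We call $A$ \emph{admissible} if $P_A$ is the union of the regions $D_I$, where $I$ runs over the components of $A$.

\begin{lemma}\label{start}
The interval $A=[0,1]$ is admissible.
\end{lemma}

\begin{proof}
By (a), $P_A$ lies in the strip $\{0\le x\le1\}$ and contains the half-disc over $A$. So its boundary curves can reach $\R$ only at $0$ and $1$. By ($*$), $P_A$ is either $D_A$ or the whole strip. Remove from the strip the region which lies above the arch and between the heights $h$ and $H$. As $h\to0$, the change in length tends to $\Lambda(1)+\lambda(H)+H^{1-n}$, which is negative for large $H$. So the strip is not minimizing.
\end{proof}

For $0<\rho<1/2$, let $A(\rho)$ be the set obtained by keeping, in each component $I$ of $A$, the two end intervals of length $\rho|I|$.

\begin{lemma}\label{split}
Let $A$ be admissible. Then $A(\rho)$ is admissible for $\rho<\rho_n$, and $U_{A(\rho)}\to U_A$ pointwise outside $P_A$ as $\rho\uparrow\rho_n$.
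\end{lemma}

\begin{proof}
Let $\rho\le\rho_n$, $U=U_{A(\rho)}$ and $P=P_{A(\rho)}$, so that $P\subset P_A$. Fix a component $I$ of $A$, with end intervals $I',I''$ and middle interval $J$. By (a), $P$ contains the open half-discs over $I'$ and $I''$ and misses the one over $J$. Hence the boundary curves of $P$ in $D_I$ are arches whose endpoints are among the four endpoints of $I'$ and $I''$, and each of these four points belongs to at least one of them. The arches are disjoint and satisfy ($*$). So there are only two possibilities:
$$\text{(i)}\quad P\cap D_I=D_{I'}\cup D_{I''},\qquad\qquad\text{(ii)}\quad P\cap D_I=\overline{D_I\setminus D_J}.$$

Let $R_h$ be the part above height $h$ of the quadrilateral $D_I\setminus(D_{I'}\cup D_J\cup D_{I''})$. Its boundary consists of two \emph{outer} sides, on the arches over $I$ and $J$, two \emph{inner} sides, on the arches over $I'$ and $I''$, and four segments of length $O(h)$. As $h\to0$, the length of the outer sides minus that of the inner sides tends to
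$$\Theta=\Lambda(|I|)+\Lambda\big((1-2\rho)|I|\big)-2\Lambda(\rho|I|).$$
By the definition of $\rho_n$, we have $\Theta>0$ for $\rho<\rho_n$ and $\Theta=0$ for $\rho=\rho_n$.

In case (ii), comparing $P$ with $P\setminus R_h$ gives $\Theta\le0$. So (i) holds when $\rho<\rho_n$, and $A(\rho)$ is then admissible.

We claim that, conversely, (i) implies $\Theta>0$. Since the calibrating field in (b) is divergence free,
$$\int\psi\,|D1_P|=\int_{\Hy^n\setminus P}\langle TU,\nabla\psi\rangle\qquad\text{for }0\le\psi\in C^1_c .$$
Let $\psi$ approximate the characteristic function of $(D_I\setminus D_J)\cap\{z>h\}$, multiplied by a fixed cutoff function of $y$. The derivatives of this cutoff do not contribute, because $U$ is independent of $y$. In case (i), we find that the length of the inner sides equals the flux of $TU$ into $R_h$ through the outer sides and the four short segments. On the outer sides $U$ is finite and smooth, so $|TU|<1$ there. The flux through them is therefore less than their length by a positive amount independent of small $h$. Letting $h\to0$ proves the claim.

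Hence (ii) holds for every $I$ when $\rho=\rho_n$. In particular,
$$U_{A(\rho_n)}=+\infty\qquad\text{on }\partial P_A .$$
Let $v_j\uparrow U_{A(\rho_n)}$ be as above, let $0\le f\in C_c(\operatorname{int}A\times\R^d)$ and let $\varepsilon>0$. The function $u_f$ vanishes on the asymptotic boundary of $\Hy^n\setminus P_A$. So $\partial P_A\cap\{u_f\ge\varepsilon\}$ is a compact subset of $\Hy^n$, and $v_j\to\infty$ uniformly on it by Dini's theorem. For large $j$ we thus have $u_f\le v_j+\varepsilon$ on $\partial P_A$. By comparison, the same holds in $\Hy^n\setminus P_A$. It follows that $U_A=U_{A(\rho_n)}$ outside $P_A$.

Finally, $U_{A(\rho)}\uparrow U_{A(\rho_n)}$ as $\rho\uparrow\rho_n$, because every compact subset of $\operatorname{int}A(\rho_n)$ is contained in $\operatorname{int}A(\rho)$ for some $\rho<\rho_n$.
\end{proof}

To finish the proof of the theorem, let $A_0=[0,1]$ and fix a point $o\notin P_{A_0}$. By Lemmas \ref{start} and \ref{split}, we can choose inductively admissible sets $A_{k+1}=A_k(r_k)$ such that
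$$(1-2^{-k-2})\rho_n<r_k<\rho_n,\qquad U_{A_{k+1}}(o)\ge(1-2^{-k-2})\,U_{A_k}(o).$$
The $2^k$ components of $A_k$ have a common length $\ell_k$, with $\rho_n^k/2\le\ell_k\le\rho_n^k$. The gaps opened in them have length at least $(1-2\rho_n)\ell_k$. So the Cantor set $K=\bigcap A_k$, with the measure which gives mass $2^{-k}$ to each component of $A_k$, is Ahlfors regular of dimension $\alpha_n$.

The functions $U_{A_k}$ form a decreasing sequence. By admissibility, $U_{A_k}$ is a finite positive solution of \eqref{min} in $\{z>\ell_k/\omega\}$. By (G), the limit $u$ is a nonnegative entire solution. It satisfies $u(o)\ge U_{A_0}(o)/2>0$, so it is positive by the strong maximum principle.

If $\xi\notin E$, there are an index $k$ and a half-space $D$ such that $\xi\in\operatorname{int}\pinf D$ and $\pinf D$ misses $A_k\times\R^d$. By (a), $0<u\le U_{A_k}\le S_D$ in $D$. Hence $u$ tends to $0$ at $\xi$. \qed

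\begin{thebibliography}{99}

\bibitem{BN} N. Bao, J. Naskar, \emph{Reconstruction wedges in AdS/CFT with boundary fractallike structures}, arXiv:2209.15026.

\bibitem{BDG} E. Bombieri, E. De Giorgi, E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{BCKRT} L. Bonorino, J.-B. Casteras, P. Klaser, J. Ripoll, M. Telichevesky, \emph{On the asymptotic Dirichlet problem for a class of mean curvature type partial differential equations}, arXiv:1811.09867.

\bibitem{BR} L. Bonorino, J. Ripoll, \emph{On the nature of isolated asymptotic singularities of solutions of a family of quasi-linear elliptic PDE's on a Cartan-Hadamard manifold}, arXiv:1601.00361.

\bibitem{CR} P. Collin, H. Rosenberg, \emph{Construction of harmonic diffeomorphisms and minimal graphs}, Ann. of Math. 172 (2010), 1879--1906.

\bibitem{G} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

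\bibitem{JS} H. Jenkins, J. Serrin, \emph{Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation}, Arch. Rational Mech. Anal. 21 (1966), 321--342.

\bibitem{MRR} L. Mazet, M. M. Rodr\'iguez, H. Rosenberg, \emph{The Dirichlet problem for the minimal surface equation, with possible infinite boundary data, over domains in a Riemannian surface}, arXiv:0806.0498.

\bibitem{NR} B. Nelli, H. Rosenberg, \emph{Minimal surfaces in $\Hy^2\times\R$}, Bull. Braz. Math. Soc. 33 (2002), 263--292.

\bibitem{PP} F. Pastawski, J. Preskill, \emph{Code properties from holographic geometries}, Phys. Rev. X 7 (2017), 021022; arXiv:1612.00017.

\bibitem{RT} J. Ripoll, M. Telichevesky, \emph{Regularity at infinity of Hadamard manifolds with respect to some elliptic operators and applications to asymptotic Dirichlet problems}, Trans. Amer. Math. Soc. 367 (2015), 1523--1541.

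\bibitem{S} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. 3 (2007), 785--800.

\end{thebibliography}

\end{document}
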